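\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{indentfirst}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{Th}{\hskip\parindent Theorem}[section]
\newtheorem{Le}{\hskip\parindent Lemma}[section]
\newtheorem{Zam}{\hskip\parindent Remark}[section]
\newtheorem{Hyp}{\hskip\parindent Conjecture}[section]

\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathfrak{C}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cont}[1]{\langle #1\rangle}
\DeclareMathOperator{\mes}{mes}
\renewcommand{\le}{\leqslant}\renewcommand{\ge}{\geqslant}
\renewcommand{\partname}{Chapter}
\renewcommand{\proofname}{{\bf Proof}}

\begin{document}
\title{A short proof of the reinforced\\ Bourgain--Kontorovich theorem}
\author{Claude}
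\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zaremba's conjecture asks for a constant $A$ such that each positive integer is the denominator of a reduced fraction with no partial quotient above $A$. Bourgain and Kontorovich showed that $A=50$ suffices for a positive proportion of the integers. Frolenkov and Kan obtained this for $A=7$, and for every alphabet of Hausdorff dimension greater than $0.8849\ldots$. We give a short self-contained proof of their theorem, valid for all dimensions greater than $4/5$. No ensemble is constructed, and a single estimate covers the major and the minor arcs.

Bibliography: 14 titles.
\end{abstract}

\tableofcontents

\part{\large Introduction}

\section{Historical background}

For positive integers $d_1,\ldots,d_k$ write
$$
[d_1,\ldots,d_k]=\cfrac{1}{d_1+\cfrac{1}{\ddots+\cfrac{1}{d_k}}}.
$$
An \emph{alphabet} is a finite set $\A\subset\N$ with at least two elements. It determines the sets
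\begin{gather*}
\D_{\A}=\left\{d\in\N\ \Bigl|\ \frac bd=[d_1,\ldots,d_k]\text{ for some $b$ coprime to $d$ and some }d_j\in\A\right\},\\
\D_{\A}(N)=\D_{\A}\cap[1,N],\qquad
\E_{\A}=\bigl\{[d_1,d_2,\ldots]\ \bigl|\ d_j\in\A\text{ for all }j\bigr\}.
\end{gather*}
We write $\delta_{\A}$ for the Hausdorff dimension of the Cantor set $\E_{\A}$.

\begin{Hyp}[Zaremba \cite{Zaremba}]
There is an $A$ for which $\D_{\{1,\ldots,A\}}=\N$.
\end{Hyp}

The value suggested by Zaremba is $A=5$. Bourgain and Kontorovich \cite{BK} proved that
\begin{equation}\label{positive}
\#\D_{\A}(N)\gg N\qquad(N\to\infty)
\end{equation}
whenever $\delta_{\A}>307/312$. Their condition was relaxed as follows.

\begin{Th}[Frolenkov and Kan {\cite[Theorem 2.1]{FK1}}]\label{FK}
The bound \eqref{positive} is true for every alphabet with
$$
\delta_{\A}>1-\frac{27-\sqrt{633}}{16}=0.8849\ldots.
$$
\end{Th}

The threshold was later lowered to $5/6$ by the same authors \cite{FK2}, and then by Kan to $4/5$ \cite{Kan3}, to $0.7807\ldots$ \cite{Kan5} and to $0.7748\ldots$ \cite{Kan21}. Huang \cite{Huang} showed that $\D_{\{1,\ldots,5\}}$ has density one. In recent preprints, Shkredov \cite{Shkredov} settles the conjecture for prime denominators and Zhang \cite{Zhang} for all denominators. These two works need a very large $A$, so they do not contain Theorem \ref{FK}.

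The proof in \cite{FK1} starts by building an \emph{ensemble}, a set of matrices which splits as a direct product at about $\log\log N$ scales. An exponential sum over the ensemble is then bounded in $L^1$ in several ways, using Dedekind sums, a theorem of Knuth and Yao, and a counting lemma from the spectral theory of automorphic forms. The bounds are converted to $L^2$ and combined over a partition of the frequencies into more than nine domains. The arguments of \cite{FK2,Kan3} are elementary, but they still rest on the ensemble. The simplified treatment in \cite{Kan3} also keeps the passage through $L^1$ and a two-parameter family of arcs.

\section{Statement of the main result}

Our purpose is to give a short proof of the following statement, which contains Theorem \ref{FK}.

\begin{Th}\label{main}
Let $\A$ be an alphabet with $\delta_{\A}>4/5$. Then $\#\D_{\A}(N)\gg N$ for all sufficiently large $N$.
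\end{Th}

\begin{Zam}\rm
By Jenkinson's computations \cite{Jenkinson}, the alphabets $\{1,\ldots,7\}$ and $\{1,\ldots,5\}$ have dimensions $0.8889\ldots$ and $0.8368\ldots$. The theorem applies to both.
\end{Zam}

\begin{Zam}\rm
The statement of Theorem \ref{main} is due to Kan \cite{Kan3}. Only the proof is new, and we do not reach the thresholds of \cite{Kan5,Kan21}. The simplification has three sources.
\begin{enumerate}
\item We sum over all words, with a smooth weight. Fourier inversion separates the two parts of a word at any scale, so no ensemble is needed.
\item The $L^2$ norm is bounded directly, by the large sieve (Lemma \ref{sieve}).
\item Frequencies are sorted by one parameter. For every value of it the arithmetic reduces to the vanishing of the same determinant (Lemma \ref{determinant}).
\end{enumerate}
Beyond textbook facts on continued fractions and Fourier analysis, we use only Dirichlet's approximation theorem.
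\end{Zam}

\begin{Zam}\rm
Several ideas come from earlier work. The reduction to a second moment, the bilinear form of a continuant, the replacement of one variable by a full box in $\Z^2$, and the divisibility of a determinant by the denominator of the frequency go back to \cite{BK} and are developed in \cite{FK1,FK2}. The closest predecessor is \cite{Kan3}. The exponent in our Lemma \ref{integral} agrees with the one found there, and Lemma \ref{fibre} is a geometric counterpart of Kan's count, which varies both ends of a word. Lemma \ref{growth} is a form of Hensley's estimate \cite{Hensley}, proved here by the usual subadditivity argument. Lemma \ref{sieve} adapts the local averaging proof of the large sieve; see \cite{Montgomery}.
\end{Zam}

\section{Notation}

The alphabet $\A$ is fixed, and we put
$$
B=1+\max\A,\qquad c=5B^2.
$$
Constants implied by $\ll$, $\gg$ and $O$ depend on $\A$ only. We write $e(t)=\exp(2\pi it)$, $\|t\|$ for the distance from $t$ to $\Z$, and $\mes$ for Lebesgue measure. For $x,y\in\rr^2$ we put $|x|=\max\{|x_1|,|x_2|\}$ and $\det(x,y)=x_1y_2-x_2y_1$, so that $|\det(x,y)|\le2|x||y|$. The \emph{slope} of $y$ is $y_1/y_2$. An integer vector is \emph{primitive} if its coordinates are coprime.

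\part{\large Preparation for estimating exponential sums}

\section{Continuants and matrices}

The facts in this section are classical; see \cite{Khinchin}. A \emph{word} is a finite, possibly empty, sequence $w=(d_1,\ldots,d_k)$ of letters from $\A$, and $vu$ is the concatenation of $v$ and $u$. Consider the matrix
$$
\begin{pmatrix}0&1\\1&d_1\end{pmatrix}\cdots\begin{pmatrix}0&1\\1&d_k\end{pmatrix}.
$$
Denote its second column by $x_w$, its second row by $y_w$, and its lower right entry by $\cont w$. The number $\cont w$ is the \emph{continuant} of $w$, that is, the denominator of $[w]=[d_1,\ldots,d_k]$. It does not change when $w$ is reversed.

The vectors $x_w,y_w$ are primitive, have nonnegative coordinates, and satisfy $|x_w|=|y_w|=\cont w$. Their slopes are $[d_1,\ldots,d_k]$ and $[d_k,\ldots,d_1]$ respectively. A rational number has at most two continued fraction expansions, so each of the maps $w\mapsto x_w$ and $w\mapsto y_w$ is at most two-to-one. Multiplying the matrices gives
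\begin{equation}\label{product}
\cont{vu}=y_v\cdot x_u,\qquad \cont v\cont u\le\cont{vu}\le2\cont v\cont u .
\end{equation}
In particular, appending a letter never decreases a continuant. It multiplies it by at most $B$.

The infinite continued fractions that begin with $w$ lie in a closed interval $I(w)\subset[0,1]$ with one endpoint at $[w]$, whose length satisfies
\begin{equation}\label{length}
\tfrac12\cont w^{-2}\le\mes I(w)\le\cont w^{-2}.
\end{equation}
If neither of two words is a prefix of the other, their intervals have disjoint interiors. Applying \eqref{length} to the reversed word, we see that
\begin{equation}\label{near}
\text{the slope of $y_w$ lies within $\cont w^{-2}$ of $\E_{\A}$.}
\end{equation}

\section{Counting words}

For real $t\ge1$ let $P(t)$ be the set of words whose continuant exceeds $t$ but becomes at most $t$ when the last letter is deleted. Thus
$$
t<\cont w\le Bt\qquad(w\in P(t)).
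$$
Every infinite sequence of letters, and every word with continuant above $t$, has exactly one prefix in $P(t)$. Put
$$
p(t)=\#P(t),\qquad F(t)=\#\{w\mid\cont w\le t\}.
$$
The words counted by $F(t)$ are the inner vertices of a finite tree in which each inner vertex has $\#\A$ children, and $P(t)$ is the set of its leaves. Hence $p(t)=1+(\#\A-1)F(t)$. So $p$ is nondecreasing, and $F(t)\le p(t)\ll F(t)$.

\begin{Le}\label{growth}
There is a number $s$ with $\delta_{\A}\le s\le1$ such that
$$
t^{2s}\le p(t)\ll t^{2s}\qquad(t\ge1).
$$
\end{Le}

\begin{proof}
Let $t,t'\ge1$. The set $W=\{vu\mid v\in P(t),\,u\in P(t')\}$ has $p(t)p(t')$ elements, and every infinite sequence of letters has exactly one prefix in $W$. By \eqref{product}, the continuants of the words in $W$ lie in $(tt',2B^2tt']$. Therefore passing to a prefix defines surjections $P(2B^2tt')\to W\to P(tt')$, and
$$
p(tt')\le p(t)p(t')\le p(2B^2tt').
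$$
By induction,
\begin{equation}\label{powers}
p(t^k)\le p(t)^k\le p\bigl((2B^2t)^k\bigr)\qquad(k\in\N).
\end{equation}
Define $2s=\limsup_{t\to\infty}\log p(t)/\log t$. Since $p$ is monotone, this upper limit may be taken along any increasing geometric progression. Taking $k$-th roots in \eqref{powers} and letting $k\to\infty$, we get $t^{2s}\le p(t)\le(2B^2t)^{2s}$.

The intervals $I(w)$ with $w\in P(t)$ have disjoint interiors and lengths $\gg t^{-2}$, so $s\le1$. They also cover $\E_{\A}$ by $O(t^{2s})$ intervals of length at most $t^{-2}$, so $\delta_{\A}\le s$.
\end{proof}

From now on $s$ denotes this number. In fact $s=\delta_{\A}$, but we shall not need that.

\begin{Le}\label{separated}
Let $0<\rho\le R\le1$, and let $E\subset\rr$ have diameter at most $cR$. Suppose that the points of $E$ are at least $\rho$ apart and that each lies within $c\rho$ of $\E_{\A}$. Then $\#E\ll(R/\rho)^s$.
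\end{Le}

\begin{proof}
The intervals $I(vu)\subset I(v)$, where $v\in P(R^{-1/2})$ and $u\in P((R/\rho)^{1/2})$, cover $\E_{\A}$. By \eqref{product} and \eqref{length} they have length at most $\rho$. Each point of $E$ lies within $c\rho$ of one of them, and each of them accounts in this way for $O(1)$ points of $E$.

The intervals $I(v)$ that occur all meet one interval of length $3cR$. They have disjoint interiors and lengths $\gg R$, so only $O(1)$ words $v$ occur. By Lemma \ref{growth} there are $O((R/\rho)^s)$ words $u$.
\end{proof}

\section{The basic ideas of the method}\label{ideas}

Let $N\ge c^2$ be real. Fix a smooth function $\psi:\rr\to[0,1]$ which equals $1$ on $[1,B]$ and vanishes outside $(\frac12,2B)$. Summing over all words, define
$$
S_N(\theta)=\sum_w\psi\Bigl(\frac{\cont w}{N}\Bigr)e(\theta\cont w).
$$
Let $r(n)$ be the number of words with continuant $n$. The set $P(N)$ and Parseval's identity give, respectively,
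\begin{equation}\label{moments}
\sum_{N<n\le BN}r(n)\ge N^{2s},\qquad
\sum_{N<n\le BN}r(n)^2\le\int_0^1|S_N(\theta)|^2d\theta .
\end{equation}
Hence, by the Cauchy--Schwarz inequality,
\begin{equation}\label{reduction}
\#\D_{\A}(BN)\ge N^{4s}\left(\int_0^1|S_N(\theta)|^2d\theta\right)^{-1}.
\end{equation}
Our task is to show that the integral is $O(N^{4s-1})$.

Define the \emph{height} of $\theta\in[0,1)$ by
$$
h(\theta)=\min_{a\in\Z,\ q\in\N}\max\{q,\,N|q\theta-a|\}.
$$
Dirichlet's theorem gives $1\le h(\theta)\le\sqrt N$. For each $\theta$ choose a pair $a,q$ attaining the minimum. These numbers are coprime, since cancelling a common factor would decrease the maximum. We write
\begin{equation}\label{approx}
\theta=\frac aq+\beta,\qquad K=\max\{1,N|\beta|\},\qquad\text{so that}\quad h(\theta)=qK.
\end{equation}
The interval $[0,1)$ is the union of the sets
\begin{equation}\label{classes}
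Z_H=\{\theta\in[0,1)\mid H/2<h(\theta)\le H\},\qquad H=2^{-j}\sqrt N\ge1,\quad j=0,1,\ldots.
\end{equation}
For $\theta\in Z_H$ we have
\begin{equation}\label{sizes}
q\le H,\qquad q|\beta|\le H/N.
\end{equation}

To integrate over $Z_H$, we shall cut each word into a prefix of size about $N/M$ and a remainder of size about $M$, where $M\ll H^2$. The large sieve, applied to the remainder, loses a factor $M^{2-2s}\ll H^{4-4s}$. Counting the prefixes gains a factor $H^{-s}$. The gain exceeds the loss when $s>4/5$.

\part{\large Estimates of exponential sums and integrals}

\section{A general estimate}

Let $N=MT$ with $M\ge2$ and $T\ge1$, and let $Z\subset[0,1)$ be measurable. For $z\in\rr^2$ put
\begin{equation}\label{nu}
U(z)=z+[0,1/M]^2+\Z^2,\qquad
\nu(z)=\sum_{v\in P(T)}\mes\{\theta\in Z\mid\theta y_v\in U(z)\}.
\end{equation}

\begin{Le}\label{sieve}
With this notation,
$$
\int_Z|S_N(\theta)|^2d\theta\ll N^{2s}M^2\sup_z\nu(z).
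$$
\end{Le}

\begin{proof}
A word $w$ of nonzero weight satisfies $T\le N/2<\cont w<2BN$. So it can be written uniquely as $w=vu$ with $v\in P(T)$, and then $\cont u\le2BM$. By \eqref{product},
$$
S_N(\theta)=\sum_{v\in P(T)}\ \sum_{\cont u\le2BM}\psi\Bigl(\frac{y_v\cdot x_u}{N}\Bigr)e(\theta y_v\cdot x_u).
$$
Fix a smooth compactly supported function $\phi$ on $\rr^2$, equal to $1$ on $[0,2B]^2$, and put $\Psi_v(x)=\phi(x)\psi(y_v\cdot x/T)$. The weight in the last sum is $\Psi_v(x_u/M)$. Since $|y_v|/T\le B$, the derivatives of $\Psi_v$ of order at most three are $O(1)$. Integration by parts therefore bounds its Fourier transform, uniformly in $v$:
$$
\widehat\Psi_v(\xi)\ll\kappa(\xi):=(1+|\xi|)^{-3}.
$$
Fourier inversion gives
$$
S_N(\theta)=\sum_{v\in P(T)}\int_{\rr^2}\widehat\Psi_v(\xi)\,f\Bigl(\theta y_v+\frac\xi M\Bigr)d\xi,
\qquad f(z)=\sum_{\cont u\le2BM}e(z\cdot x_u).
$$
We apply the Cauchy--Schwarz inequality in $v$ and $\xi$, and cut $\rr^2$ into the squares $j-[0,1]^2$, $j\in\Z^2$. This yields
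$$
|S_N(\theta)|^2\ll p(T)\sum_{j\in\Z^2}\kappa(j)\sum_{v\in P(T)}\int_{[0,1]^2}\Bigl|f\Bigl(\theta y_v+\frac{j-\xi}{M}\Bigr)\Bigr|^2d\xi .
$$
Substitute $z=\theta y_v-\xi/M$. As $f$ is $\Z^2$-periodic and $M\ge2$, the inner integral equals
$$
M^2\int_{[0,1]^2}|f(z+j/M)|^2\,\1_{\{\theta y_v\in U(z)\}}\,dz .
$$
Summing the indicator over $v$ and integrating it over $\theta\in Z$ gives $\nu(z)$. Since $\sum_j\kappa(j)<\infty$, we conclude that
$$
\int_Z|S_N(\theta)|^2d\theta\ll p(T)\,M^2\,\sup_z\nu(z)\int_{[0,1]^2}|f(z)|^2dz .
$$
The map $u\mapsto x_u$ is at most two-to-one, so by Parseval's identity the last integral is at most $2F(2BM)$. Finally, $p(T)F(2BM)\ll N^{2s}$ by Lemma \ref{growth}.
\end{proof}

\section{The determinant}\label{det-section}

Fix $H$ as in \eqref{classes}, and take
$$
Z=Z_H,\qquad M=\min\bigl\{cH^2,\sqrt{cHN}\bigr\},\qquad T=N/M.
$$
Then
\begin{equation}\label{cases}
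M=cH^2\qquad\text{or}\qquad M=cHT.
\end{equation}
Moreover $T^2\ge N/(cH)$. Since $1\le H\le\sqrt N$ and $N\ge c^2$, we have
\begin{equation}\label{range}
M\ge2,\qquad T\ge1,\qquad H\le cT^2.
\end{equation}

Fix also $z\in\rr^2$. Call a pair $(\theta,y)$ \emph{admissible} if $\theta\in Z_H$, $y=y_v$ for some $v\in P(T)$, and $\theta y\in U(z)$. In such a pair $y$ is primitive and $T<y_2=|y|\le BT$.

\begin{Le}\label{determinant}
Let $(\theta,y)$ and $(\theta',y')$ be admissible, and let $q,\beta$ correspond to $\theta$ as in \eqref{approx}. Then
\begin{equation}\label{det-claims}
q\mid\det(y,y'),\qquad|\beta\det(y,y')|\le\frac{2BT}{M}.
\end{equation}
If $y=y'$, then also $\|\theta-\theta'\|\le1/N$.
\end{Le}

\begin{proof}
Both $\theta y$ and $\theta'y'$ lie in $U(z)$, so
\begin{equation}\label{close}
\theta y-\theta'y'=m+\eta,\qquad m\in\Z^2,\quad|\eta|\le1/M.
\end{equation}
Multiplying by $q$, we obtain
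$$
ay-qm=q\theta'y'+\omega,\qquad\text{where}\quad\omega=q\eta-q\beta y.
$$
By \eqref{sizes}, $|\omega|\le H/M+BHT/N\le2BH/M$. We claim that the integer
$$
\Delta=\det(ay-qm,y')=\det(\omega,y')
$$
is zero. There are two cases, according to \eqref{cases}.
\begin{enumerate}
\item If $M=cHT$, then $|\Delta|\le2|\omega||y'|\le4B^2HT/M<1$.
\item If $M=cH^2$, write $\theta'=a'/q'+\beta'$ as in \eqref{approx}. The integer vector
$$
q'(ay-qm)-qa'y'=q'\omega+qq'\beta'y'
$$
has norm at most $2BH^2/M+BH^2T/N=3BH^2/M<1$, so it vanishes. Thus $ay-qm$ is proportional to $y'$.
\end{enumerate}
In both cases $\Delta=0$. The two expressions for $\Delta$ now give
$$
a\det(y,y')=q\det(m,y'),\qquad\beta\det(y,y')=\det(\eta,y').
$$
Since $a$ and $q$ are coprime, \eqref{det-claims} follows.

If $y=y'$, the first equality shows that $\det(m,y)=0$. As $y$ is primitive, $m=ly$ for some $l\in\Z$. Then \eqref{close} reads $(\theta-\theta'-l)y=\eta$, whence $\|\theta-\theta'\|\le1/(MT)=1/N$.
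\end{proof}

\begin{Le}\label{fibre}
For the above choice of $Z$, $M$ and $T$, the function \eqref{nu} satisfies
$$
\nu(z)\ll\frac1N\left(\frac{T^2}{H}\right)^{s}.
$$
\end{Le}

\begin{proof}
Let $\Y$ be the set of vectors that occur in admissible pairs. Each of them comes from at most two words $v$. By the last assertion of Lemma \ref{determinant}, the frequencies paired with a given vector form a set of measure at most $2/N$. So $\nu(z)\le4\,\#\Y/N$, and it suffices to prove that $\#\Y\ll(T^2/H)^s$.

We may assume that an admissible pair $(\theta,y)$ exists. Fix one, with parameters $q,\beta,K$, and put
$$
\rho=\frac{q}{cT^2},\qquad R=\frac1K .
$$
Since $qK\le H\le cT^2$, we have $\rho\le R\le1$. Let $E$ be the set of slopes of the vectors in $\Y$. Distinct vectors in $\Y$ have distinct slopes, so $\#E=\#\Y$. We check the hypotheses of Lemma \ref{separated}.

\emph{Diameter.} The slopes of $y$ and $y'\in\Y$ differ by at most $|\det(y,y')|/T^2$. If $K>1$, then by \eqref{det-claims} this is at most $2B/(N|\beta|)=2BR$. If $K=1$, the difference is at most $1=R$, because all slopes lie in $[0,1]$. Hence $E$ has diameter at most $4BR\le cR$.

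\emph{Separation.} Let $y',y''\in\Y$ be distinct. By \eqref{det-claims}, $q$ divides both coordinates of the vector
$$
\det(y,y'')\,y'-\det(y,y')\,y''=\det(y',y'')\,y .
$$
Since $y$ is primitive, $q$ divides the nonzero integer $\det(y',y'')$. So the slopes of $y'$ and $y''$ differ by at least $q/(BT)^2\ge\rho$.

\emph{Distance to the Cantor set.} By \eqref{near}, each point of $E$ lies within $T^{-2}\le c\rho$ of $\E_{\A}$.

Lemma \ref{separated} and the inequality $qK>H/2$ now give
$$
\#\Y\ll\left(\frac R\rho\right)^s=\left(\frac{cT^2}{qK}\right)^s\ll\left(\frac{T^2}{H}\right)^s.\qedhere
$$
\end{proof}

\section{The estimate for the integral of \texorpdfstring{$|S_N(\theta)|^2$}{|S|2}}

\begin{Le}\label{integral}
For every $H$ in \eqref{classes},
$$
\int_{Z_H}|S_N(\theta)|^2d\theta\ll N^{4s-1}H^{4-5s}.
$$
\end{Le}

\begin{proof}
Choose $M$ and $T$ as in \S\ref{det-section}. By \eqref{range}, Lemma \ref{sieve} applies. Together with Lemma \ref{fibre} it bounds the integral by a constant times
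$$
N^{2s}M^2\cdot\frac1N\left(\frac{N^2}{M^2H}\right)^s=N^{4s-1}M^{2-2s}H^{-s}.
$$
It remains to use $M\le cH^2$ and $s\le1$.
\end{proof}

\section{The proof of Theorem \ref{main}}

Suppose that $\delta_{\A}>4/5$. Then $s>4/5$ by Lemma \ref{growth}, so the exponent $4-5s$ is negative. The values of $H$ in \eqref{classes} are at least $1$ and form a geometric progression with ratio $2$. Summing Lemma \ref{integral} over them, we find
\begin{equation}\label{final}
\int_0^1|S_N(\theta)|^2d\theta\ll N^{4s-1}\sum_HH^{4-5s}\ll N^{4s-1}.
\end{equation}
By \eqref{reduction}, $\#\D_{\A}(BN)\gg N$ for every real $N\ge c^2$. Replacing $N$ by $N/B$ proves Theorem \ref{main}, and with it Theorem \ref{FK}. \qed

\begin{Zam}\rm
Since no words were discarded, the proof also controls the full representation function. Sum the second inequality of \eqref{moments} over the scales $N/B,N/B^2,\ldots$, and use \eqref{final} together with $F(N)\gg N^{2s}$. For $\delta_{\A}>4/5$ this gives
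$$
\sum_{n\le N}r(n)^2\ll\frac1N\Bigl(\sum_{n\le N}r(n)\Bigr)^2 .
$$
By the Cauchy--Schwarz inequality, this is best possible up to the constant.
\end{Zam}

\end{document}
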